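\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Symmetry, compactness and symmetry breaking for a nonlinear elliptic problem with singular and decaying radial potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The equation
\[
-\Delta u+\frac{A}{|x|^{\alpha}}u=f(u)\quad\text{in }\RN,\quad N\ge3,\quad A,\alpha>0,
\]
with a double-power nonlinearity, is known to have nonradial positive solutions of finite energy when $A$ is large, under restrictions on $N$, $\alpha$ and $f$. We show that a true transition takes place. If $\alpha>2$ and $\alpha\ge N-2$, then for small $A$ \emph{every} such solution is radial, and for the model nonlinearity there is exactly one. No uniform bound on the energy or on the Morse index is assumed. If $\alpha>\max\{2,N-2\}$, the set of all solutions is compact for every $A$, and the number of nonradial solutions tends to infinity with $A$. The potential has the wrong monotonicity for the moving plane method. We show that the planes can still be moved, because the attraction exerted by the bulk of a solution exceeds the repulsion of the potential at all large scales.
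\end{abstract}

\section{Introduction and main results}

We study the problem
\begin{equation}
-\Delta u+\frac{A}{|x|^{\alpha}}u=f(u)\ \text{ in }\RN,\qquad u\ge0,\qquad u\in H^1_\alpha\setminus\{0\},
\tag{$\mathcal P$}
\end{equation}
where $N\ge3$, $A,\alpha>0$ and $H^1_\alpha:=D^{1,2}(\RN)\cap L^2(\RN,|x|^{-\alpha}dx)$. By a \emph{solution} we mean a weak one, that is, a nonzero nonnegative critical point of
\[
I_A(u):=\frac12\|u\|_A^2-\int F(u),\qquad \|u\|_A^2:=\int\Big(|\nabla u|^2+\frac{A}{|x|^\alpha}u^2\Big),\qquad F(s):=\int_0^sf .
\]

Radial solutions are well understood. For pure powers their range of existence was determined in \cite{Ter,BR,SWW,BGR,Cat}. For nonlinearities which are supercritical near zero and subcritical at infinity, such as those considered below, a radial solution exists for all $A>0$ and $\alpha\neq2$ (see \cite{BR2,SWW,R1}).

The question of nonradial solutions was raised by Catrina \cite{Cat}. Terracini \cite{Ter} had found one for $\alpha=2$, the critical power, $N\geq4$ and $A$ large. For double-power nonlinearities, Rolando \cite{R1} (see also \cite{R2}) proved that nonradial solutions exist for large $A$ if $N\ge4$, $2/(N-1)<\alpha<2N-2$, $\alpha\ne2$, and one of the two powers is far enough from the critical one. The number of solutions he obtains is bounded in terms of $N$.

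This leaves open whether a large $A$ is needed at all, and how large the set of solutions is. To our knowledge, neither a symmetry theorem nor an a priori bound for all solutions of $(\mathcal P)$ is available. The moving plane method \cite{GNN} requires a potential which increases with $|x|$, and $A|x|^{-\alpha}$ decreases. This obstruction is a real one. For the potential $1+A|x|^{-\alpha}$ (regularized at the origin) and a subcritical power, Wei and Yan \cite{WY} found nonradial positive solutions of arbitrarily large energy for every $A>0$ and every $\alpha>1$; see \cite{Zh} for recent developments. We show that $(\mathcal P)$ behaves in the opposite way when
\begin{equation}\label{alpha}
\alpha>2\quad\text{and}\quad\alpha\ge N-2 .
\end{equation}

We take $f$ locally Lipschitz, of class $C^1$ outside a finite set and zero on $(-\infty,0]$. With $2^*:=2N/(N-2)$, our hypotheses are:
\begin{itemize}
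\item[$(\mathbf h_1)$] for some $2<p_1<2^*<p_2$, the limits $\lim_{s\to\infty}f(s)/s^{p_1-1}$ and $\lim_{s\to0^+}f(s)/s^{p_2-1}$ exist and are positive and finite;
\item[$(\mathbf h_2)$] for some $1<\theta_1\le\theta_2$, one has $\theta_1f(s)\le sf'(s)\le\theta_2f(s)$ for $s>0$.
\end{itemize}
At the exceptional points we give $f'$ any value allowed by $(\mathbf h_2)$. For uniqueness only, we also use
\begin{itemize}
\item[$(\mathbf h_3)$] $f\in C^1$ and $sf'(s)/f(s)$ is strictly decreasing on $(0,\infty)$.
\end{itemize}

\begin{theorem}\label{T1}
Let $N\ge3$ and assume \eqref{alpha}, $(\mathbf h_1)$, $(\mathbf h_2)$. There exists $A_*>0$ such that for $0<A<A_*$ every solution of $(\mathcal P)$ is radial. If $(\mathbf h_3)$ also holds, $A_*$ can be chosen so that $(\mathcal P)$ has exactly one solution for $0<A<A_*$.
\end{theorem}

\begin{theorem}\label{T2}
Let $N\ge3$, $\alpha>\max\{2,N-2\}$, and assume $(\mathbf h_1)$, $(\mathbf h_2)$. For every $A_0>0$ there exists $C$ such that all solutions of $(\mathcal P)$ with $0<A\le A_0$ satisfy
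\begin{equation}\label{decay}
u(x)\le C(1+|x|)^{2-N}\quad\text{in }\RN .
\end{equation}
For each such $A$, the set of solutions is compact in $H^1_\alpha$. If $\alpha=N-2>2$, the same holds provided $A_0$ is small enough.
\end{theorem}

\begin{theorem}\label{T3}
Let $N\ge3$, $\alpha>\max\{2,N-2\}$, and assume $(\mathbf h_1)$, $(\mathbf h_2)$. For every integer $k\ge2$ and all large $A$, problem $(\mathcal P)$ has a nonradial solution $u_{k,A}$, and $I_A(u_{k,A})\to kc_0$ as $A\to\infty$, where $c_0>0$ is the ground state level of $-\Delta u=f(u)$. In particular, the number of nonradial solutions with distinct energies tends to infinity with $A$.
\end{theorem}

Theorem \ref{T1} shows that the largeness of $A$ cannot be removed from the theorem of \cite{R1} in the range \eqref{alpha}. Theorem \ref{T2} excludes families of Wei--Yan type. Theorem \ref{T3} shows that symmetry does break, also when $N=3$ or $\alpha\ge2N-2$ and without conditions on $p_1,p_2$ beyond $(\mathbf h_1)$. The first two theorems are the main ones. The proof of the third follows the lines of Clapp, Maia and Pellacci \cite{CMP}, who treat exterior domains.

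Condition \eqref{alpha} has a simple meaning. Two bumps at distance $R$ have an interaction energy of order $R^{2-N}$. For $\alpha\ne2$, the potential energy of a bump at distance $R$ from the origin is $O(R^{2-N})$ exactly when \eqref{alpha} holds. The exponent $\max\{2,N-2\}$ appears for the same reason in the existence theorem of Clapp and Maia \cite{CM}. We prove nothing here outside the range \eqref{alpha}, nor for pure powers, and our $A_*$ is not explicit.

The difficulty is that a solution could consist of any number of bumps, spread over many scales and surrounded by a slowly decaying tail. Section \ref{S2} collects the basic estimates. In Section \ref{S3} we select a \emph{core} of the measure $f(u)\,dx$ and compare its attraction with the error that the potential creates under a reflection. In Section \ref{S4} we use this comparison to confine the region where $u$ is not small to a cone with vertex near the core. In Section \ref{S5} this allows us to move planes up to the core and to bound its size. The theorems are proved in Sections \ref{S6} and \ref{S7}. The use of moving planes for a priori bounds goes back to \cite{DLN}; see also \cite{CL}.

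\begin{example}
Let $2<p_1<2^*<p_2$. The function $f(s)=\min\{s^{p_1-1},s^{p_2-1}\}$ satisfies $(\mathbf h_1)$ and $(\mathbf h_2)$. The model nonlinearity $f(s)=s^{p_2-1}/(1+s^{p_2-p_1})$ satisfies $(\mathbf h_1)$--$(\mathbf h_3)$.
\end{example}

\noindent\textbf{Notations.}

\noindent$\bullet$ $p:=p_2$, $V_A:=A|x|^{-\alpha}$, $B_\rho:=B_\rho(0)$, $w^\pm:=\max\{\pm w,0\}$, and $|E|$ is the Lebesgue measure of $E$.

\noindent$\bullet$ $\Gamma$ is the fundamental solution of $-\Delta$, and $\|k\|_K:=\sup\,\Gamma*|k|$ is the Kato norm.

\noindent$\bullet$ For an open half-space $H$, $x^H$ is the reflection of $x$ in $\partial H$, $v^H(x):=v(x^H)$ and $d_H:=\dist(\cdot,\partial H)$. We write $G_H$ for the Dirichlet Green function of $-\Delta$ in $H$ and $G_H[\nu]$ for the potential of $\nu$. Finally $H_{e,\lambda}:=\{x\cdot e>\lambda\}$ for $|e|=1$.

\section{Preliminaries}\label{S2}

From now on we assume \eqref{alpha}, $(\mathbf h_1)$ and $(\mathbf h_2)$. Then $f$ is increasing on $[0,\infty)$, both $f(s)$ and $sf'(s)$ are comparable to $\min\{s^{p_1-1},s^{p-1}\}$, and $p-2>4/(N-2)$.

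We will use the standard inequalities
\begin{equation}\label{kato}
\|\one_E\|_K\le C|E|^{2/N},\qquad \|k\|_K\le C\int_0^\infty|\{|k|>s\}|^{2/N}ds,\qquad \int|k|\phi^2\le\|k\|_K\int|\nabla\phi|^2 .
\end{equation}
Since $|x-z^H|^2=|x-z|^2+4d_H(x)d_H(z)$ for $x,z\in H$, the function $G_H(x,z)$ is comparable to $\Gamma(x-z)\,d_H(x)d_H(z)|x-z^H|^{-2}$. In particular
\begin{equation}\label{green}
G_H(x,z)\ge c\,\frac{d_H(x)d_H(z)}{|x-z^H|^{N}},\qquad d_H(z)\,G_H(x,z)\le C\,d_H(x)\,\Gamma(x-z).
\end{equation}
The next lemma is a known consequence of the 3G inequality (cf.\ \cite{CFZ}).

\begin{lemma}\label{3G}
Let $G$ be the Green function of $\RN$ or of a half-space, and let $\phi=G[\nu]$ with $\nu\ge0$. Then $G[k\phi]\le C\|k\|_K\,\phi$ for every $k\ge0$. Moreover, there is $\eps_0=\eps_0(N)>0$ such that if $\|k\|_K\le\eps_0$, then $G[k\phi]\le\phi/2$, and every bounded $z\ge0$ with $z\le\phi+G[kz]$ satisfies $G[kz]\le\phi$.
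\end{lemma}

\begin{proof}
We have $G(x,\xi)G(\xi,y)\le C\,G(x,y)\big(\Gamma(x-\xi)+\Gamma(\xi-y)\big)$. In $\RN$ this is the triangle inequality. In $H$ one also uses that $|x-y^H|\le|x-\xi^H|+|\xi-y^H|$, and that both terms on the right are at least $d_H(\xi)$. This gives the first two claims. The last one follows by iteration, since $z\mapsto G[kz]$ is a contraction in $L^\infty$.
\end{proof}

\begin{lemma}\label{basic}
Every solution $u$ belongs to $C^1(\RN)$, is positive outside the origin, vanishes to infinite order at the origin, and satisfies
\[
u\le\Gamma*f(u),\qquad u\le C_u(1+|x|)^{2-N}.
\]
If $0\in\partial H$ and $u^H-u$ does not change sign in $H$, then $u^H=u$.
\end{lemma}

\begin{proof}
Points have zero capacity, so $-\Delta u\le f(u)\le Cu^{p_1-1}$ in $\RN$. As $p_1<2^*$, local estimates for subsolutions \cite{GT} show that $u$ is bounded and tends to $0$ at infinity. Hence $u\le\Gamma*f(u)$. Outside the origin $u$ is $C^2$ and positive. For small $|x|$ we have $\Delta u\ge c|x|^{-\alpha}u$ in $B_{|x|/2}(x)$, so $u(x)\le C\exp(-c|x|^{1-\alpha/2})$ by comparison. Thus $V_Au$ is bounded and $u\in C^1(\RN)$.

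The function $f(u)/u\le Cu^{p-2}$ is bounded and lies in $L^q$ for some $q<N/2$. By \eqref{kato}, its Kato norm outside a large ball $B$ is at most $\eps_0$. Lemma \ref{3G} gives $u\le2\,\Gamma*(f(u)\one_B)$, which is the decay estimate.

Multiplying the equation by $\partial_eu$ and integrating, we get $\int u^2\partial_eV_A=0$. For $H=H_{e,0}$ this reads $\int_H\big(u^2-(u^H)^2\big)\partial_eV_A=0$. Since $\partial_eV_A<0$ in $H$, the last claim follows.
\end{proof}

In particular $\mu_u:=f(u)\,dx$ is a finite measure.

\begin{lemma}\label{unif}
Given $A_0>0$, there are $C$ and $\rho_0\ge1$ such that every solution with $A\le A_0$ satisfies
\begin{gather}
u\le C\ \text{ in }\RN,\qquad f(u(x))\le C\mu_u(B_1(x))\ \text{ for }|x|\ge2,\label{sup}\\
\mu_u(B_\rho(x))\le C\rho^{-2}\int_{B_{8\rho}(x)}u\qquad\text{for all }x\in\RN,\ \rho\ge\rho_0.\label{low}
\end{gather}
\end{lemma}

\begin{proof}
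For $|x|\ge1/4$ the potential is uniformly bounded. So $u\le C$ for $|x|\ge1/2$. Otherwise the doubling and rescaling argument of \cite{PQS} would give a positive bounded solution of $-\Delta z=z^{p_1-1}$ in $\RN$, which does not exist by \cite{GS}. Hence $u$ and $\nabla u$ are bounded on $\partial B_1$, and the Pohozaev identity in $B_1$ gives
\[
\frac{\alpha-2}{2}\int_{B_1}V_Au^2+\int_{B_1}\Big(NF(u)-\frac{N-2}{2}uf(u)\Big)\le C .
\]
The second integrand is at least $cu^{p_1}-C$. So $u$ is bounded in $L^{p_1}(B_1)$, and $f(u)/u$ is bounded in $L^{q}(B_1)$ with $q=p_1/(p_1-2)>N/2$. The local estimate for subsolutions gives $u\le C$ in $B_{1/2}$. Now $f(u)/u\le C$, and the second part of \eqref{sup} follows from Harnack's inequality.

Let $\gamma:=\min\{\alpha-2,1/2\}$ and fix $r_0\ge1$ with $\gamma(N-2-\gamma)r_0^{\alpha-2}\ge A_0$. Then $h:=(1-(r_0/|x|)^\gamma)^+$ satisfies $-\Delta h+V_Ah\le0$. The maximum principle in a small ball around $0$ and Harnack's inequality outside it give $\sup_{B_{2r_0}}u\le C\inf_{B_{3r_0}\setminus B_{2r_0}}u$. Therefore
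\[
\mu_u(B_\rho(x))\le C\int_{B_{2\rho}(x)}h\,d\mu_u\qquad\text{for }\rho\ge\rho_0:=5r_0 .
\]
Take a cut-off function $\chi$ at scale $\rho$ which equals $1$ on $B_{2\rho}(x)$, is supported in $B_{8\rho}(x)$ and is constant on $B_\rho(0)$. Testing the equation with $h\chi$, we get
\[
\int h\chi\,d\mu_u\le-\int u\,(h\Delta\chi+2\nabla h\cdot\nabla\chi)\le C\rho^{-2}\int_{B_{8\rho}(x)}u .\qedhere
\]
\end{proof}

\section{Estimate of the reflection error}\label{S3}

In Sections \ref{S3}--\ref{S5}, $u_n$ is a solution of $(\mathcal P)$ with $A=A_n$, where
\begin{equation}\label{seq}
A_n\le A_0,\qquad\text{and}\qquad A_n\to0\ \text{ if }\alpha=N-2 .
\end{equation}
Constants do not depend on $n$, and we often omit this index.

Let $0<\eta\le\eta_0$, where $\eta_0\le2^{1/8}-1$ will be fixed in Lemma \ref{attr}. We call a pair $(y,\ell)$ with $\ell\ge\rho_0$ \emph{admissible} for $u$ if
\begin{equation}\label{adm}
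\mu_u(B_{2\rho+6\ell}(y))\le(1+\eta)\,\mu_u(B_\rho(y))\qquad\text{for all }\rho\ge\ell .
\end{equation}
Such pairs exist because $\mu_u$ is finite. An \emph{$\eta$-core} is an admissible pair whose radius is less than twice the infimum of the admissible radii.

Let $(y_n,\ell_n)$ be an $\eta$-core of $u_n$. After a rotation, $y_n=|y_n|e_1$. Set
\[
\delta_n:=\ell_n^{2-N}\mu_{u_n}(B_{\ell_n}(y_n)),\quad v_n(x):=\frac{u_n(y_n+\ell_nx)}{\delta_n},\quad b_n:=-\frac{y_n}{\ell_n},\quad\Lambda_n:=\max\{1,|b_n|\}.
\]
Then
\[
-\Delta v+Vv=g(v),\qquad V(x):=A\ell^{2-\alpha}|x-b|^{-\alpha},\qquad g(s):=\ell^2f(\delta s)/\delta .
\]
By \eqref{sup} we have $u^{p-1}\le Cf(u)$. So \eqref{low}, H\"older's inequality and \eqref{adm} give $\delta\le C(\delta\ell^{-2})^{1/(p-1)}$. Hence, for some $C_1$,
\begin{equation}\label{g}
\ell^2\delta^{p-2}\le C,\qquad \theta_1g(s)\le sg'(s)\le C_1s^{p-1}\quad\text{for }s>0 .
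\end{equation}
Put $\mu:=g(v)\,dx$ and $m(\rho):=\mu(B_\rho)$. Then $m(1)=1$ and
\begin{equation}\label{growth}
m(2\rho)\le(1+\eta)m(\rho),\qquad m(\r')\le2(\rho'/\rho)^{1/8}m(\rho)\qquad\text{for }1\le\rho\le\rho' .
\end{equation}
Thus $\int_{|z|\ge\rho}|z|^{2-N}d\mu\le Cm(\rho)\rho^{2-N}$ for $\rho\geq1$. From $v\le\Gamma*\mu$ and \eqref{kato} we obtain
\begin{equation}\label{W}
\int_Ev\le C\,m(\rho)\,|E|^{2/N}\qquad\text{for all measurable }E\subset B_\rho,\ \rho\ge1 .
\end{equation}

For $\sigma\in(0,1)$ we define the \emph{active set}
\[
\Omega_n:=\{x:\ v_n(x)\ge\sigma(1+|x|)^{-1/4}\}.
\]
It is compact by Lemma \ref{basic}. We fix $\sigma$ according to the next lemma.

\begin{lemma}\label{inactive}
If $\sigma$ is small enough, then $\|C_1v^{p-2}\one_{\RN\setminus\Omega}\|_K\le\eps_0/4$ for all $n$.
\end{lemma}

\begin{proof}
Let $S_j:=\{2^j\le1+|x|<2^{j+1}\}\setminus\Omega$. On $S_j$ we have $v\le\sigma2^{-j/4}$ and $v^{p-2}\le v^{4/(N-2)}$. By \eqref{W}, $|S_j\cap\{v>s\}|^{2/N}\le C(2^{j/8}/s)^{2/(N-2)}$. So \eqref{kato} gives
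\[
\|v^{p-2}\one_{S_j}\|_K\le C\int_0^{\sigma2^{-j/4}}\Big(\frac{2^{j/8}}{s}\Big)^{\frac2{N-2}}s^{\frac4{N-2}-1}ds\le C\big(\sigma2^{-j/8}\big)^{\frac2{N-2}} .
\]
Now sum over $j\ge0$.
\end{proof}

For a half-space $H$, let $w_H:=v^H-v$, regarded as a function on $H$. The core makes $w_H$ positive on a set of definite size.

\begin{lemma}\label{attr}
If $\eta_0$ is small enough, there is $c>0$ with the following property. Let $D:=\dist(0,H)\ge8/\eta_0$ and $\rho:=\eta_0D$. Then $w_H\ge c\,m(\rho)\rho^{2-N}$ on a compact set $E\subset\overline{B_\rho(0^H)}$ with $|E|\ge c\rho^N$.
\end{lemma}

\begin{proof}
The constants in this proof do not depend on $\eta_0$. By \eqref{low} and \eqref{growth}, $\int_{B_\rho}v\ge c'm(\rho)\rho^2$. On the other hand, $\mu(B_D(0^H))\le m(4D)-m(D)\le3\eta_0m(D)$. The rest of $\mu$ has potential at most $Cm(D)D^{2-N}$ on $B_\rho(0^H)$. Hence
\[
\int_{B_\rho(0^H)}v\le C(\eta_0+\eta_0^{N-2})\,m(D)\rho^2\le C\eta_0^{7/8}m(\rho)\rho^2 .
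\]
For small $\eta_0$ it follows that $\int_{B_\rho(0^H)}w_H\ge\frac12c'm(\rho)\rho^2$. Let $E$ be the subset of the closed ball where $w_H\ge c'm(\rho)\rho^2/(4|B_\rho|)$. Then $\frac14c'm(\rho)\rho^2\le\int_Ev^H\le Cm(\rho)|E|^{2/N}$ by \eqref{W}.
\end{proof}

The following estimate is the only place in the proofs of Theorems \ref{T1} and \ref{T2} where $\alpha\ge N-2$ is used.

\begin{lemma}\label{error}
Let $\tau\in(0,1)$, and let $R=R_n\ge\Lambda_n$ and $L=L_n$ satisfy $\ell L\to\infty$ and $L/R\to0$. Put $V_L:=V\one_{\{|x-b|\ge L\}}$. Then $\|V_L\|_K\to0$ and
\[
\Gamma*(V_Lv)(x)=o\big(m(R)R^{2-N}\big)\qquad\text{uniformly for }\tau R\le|x-b|\le R/\tau .
\]
\end{lemma}

\begin{proof}
Since $\alpha>2$, we have $\|V_L\|_K\le CA(\ell L)^{2-\alpha}\to0$. Fix $x$ and write $\mu=\mu'+\mu''$, where $\mu'$ is the restriction of $\mu$ to $B_{\tau R/4}(x)$. Recall that $v\le\Gamma*\mu'+\Gamma*\mu''$.

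By Lemma \ref{3G}, the contribution of $\mu''$ is at most $C\|V_L\|_K\,\Gamma*\mu''(x)\le C\|V_L\|_K\,m(R)R^{2-N}$. Outside $B_{\tau R/2}(x)$ we have $\Gamma*\mu'\le Cm(R)R^{2-N}$, so this part obeys the same bound. What remains is at most
\[
CA\ell^{2-\alpha}R^{-\alpha}\int\omega(z)\,d\mu'(z),\qquad\omega(z):=\int_{B_{\tau R/2}(x)}\Gamma(x-\xi)\Gamma(\xi-z)\,d\xi .
\]
Up to a constant, $\omega(z)$ is bounded by $R$, by $\log(R/|x-z|)$ or by $|x-z|^{4-N}$, for $N=3$, $N=4$ and $N\ge5$ respectively. The mass of $\mu'$ is at most $Cm(R)$. By \eqref{sup}, its density in $B_{1/\ell}(x)$ is at most $C\ell^Nm(R)$. So $\int\omega\,d\mu'$ is at most $Cm(R)$ times $R$, $\log(\ell R)$ or $\ell^{N-4}$. The remaining term is therefore at most $Cm(R)R^{2-N}$ times
\[
A(\ell R)^{2-\alpha}\ \ (N=3),\qquad A(\ell R)^{2-\alpha}\log(\ell R)\ \ (N=4),\qquad A(\ell R)^{N-2-\alpha}\ \ (N\ge5).
\]
Since $\ell R\to\infty$, this factor tends to $0$ by \eqref{alpha} and \eqref{seq}.
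\end{proof}

We say that a half-space $H$ is \emph{tame} (for $v_n$) if
\[
\|C_1v^{p-2}\one_{H\cap\{w_H<0\}}\|_K\le\eps_0 .
\]

\begin{proposition}\label{comp}
Let $\tau,R,L$ be as in Lemma \ref{error}. There is a sequence $\eps_n\to0$ such that the following holds for large $n$. Let $H$ be tame, with $\dist(b,H)\ge\tau R$. Let $w_H\ge\beta\ge0$ on a compact set $E\subset H$, and put $S:=\sup_{B_L(b^H)}v$. Then, for all $x\in H$ with $\tau R\le|x-b^H|\le R/\tau$,
\begin{equation}\label{main}
w_H(x)\ge c\beta|E|^{-2/N}G_H[\one_E](x)-d_H(x)R^{1-N}\Big(\eps_nm(R)+C(\beta+S)L^{N-2}\Big).
\end{equation}
The first term on the right is read as $0$ if $|E|=0$.
\end{proposition}

\begin{proof}
We drop the subscript $H$ and put $k:=C_1v^{p-2}\one_{\{w<0\}}$ and $B:=B_L(b^H)$. Since $g$ is increasing, in $H$ we have
\[
(-\Delta+V)w=g(v^H)-g(v)-(V^H-V)v^H\ge-kw^--(V^H-V)v^H .
\]
Note that $V^H\ge V$ in $H$, and define
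\[
\phi:=G\big[(V^H-V)v^H\one_{H\setminus B}\big]+C(\beta+S)L^{N-2}G(\cdot,b^H),
\]
with $C$ so large that $\phi\ge\beta+S$ in $B$. The function $z:=w+\phi+G[kw^-]$ satisfies $(-\Delta+V)z\ge0$ in $H\setminus\overline B$, and $z\ge\beta$ on $\overline B\cup E$.

Next let $\zeta:=G[\one_E]-G[VG[\one_E]]$. Then $(-\Delta+V)\zeta\le\one_E$. As $V=V_L$ in $H$, Lemmas \ref{3G} and \ref{error} give $\frac12G[\one_E]\le\zeta\le C|E|^{2/N}$. Both $w$ and $\zeta$ vanish on $\partial H$ and at infinity. The maximum principle in $H\setminus(\overline B\cup E)$ yields
\[
z\ge c\beta|E|^{-2/N}G[\one_E]\ge0\quad\text{in }H .
\]
In particular $w^-\le\phi+G[kw^-]$. Since $H$ is tame, Lemma \ref{3G} gives $G[kw^-]\le\phi$, so that $w\ge z-2\phi$.

It remains to bound $\phi$. Let $\lambda:=\dist(b,H)$. In $H$ we have $V^H-V\le CV^Hd/\lambda$. This is obvious where $d\ge\lambda/2$. Elsewhere it follows from $|x-b|^2=|x^H-b|^2+4\lambda d(x)$ and $|x^H-b|\ge\lambda/2$. By \eqref{green},
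\[
\phi(x)\le\frac{Cd(x)}{\lambda}\Big(\Gamma*(V_Lv)(x^H)+(\beta+S)L^{N-2}|x-b^H|^{2-N}\Big).
\]
As $|x^H-b|=|x-b^H|$, Lemma \ref{error} concludes the proof.
\end{proof}

The planes will be moved by means of the next lemma, in which $n$ is fixed.

\begin{lemma}\label{cont}
Let $\mathcal H$ be a connected family of half-spaces and let $Z$ be a bounded measurable set. Suppose that, for every $H\in\mathcal H$,
\begin{itemize}
\item[(i)] $\|C_1v^{p-2}\one_{H\setminus Z}\|_K\le\eps_0/2$;
\item[(ii)] if $H$ is tame, then $w_H>0$ in $Z\cap H$.
\end{itemize}
If one member of $\mathcal H$ is tame, then all of them are.
\end{lemma}

\begin{proof}
Let $H_j\to H$ in $\mathcal H$. If the $H_j$ are tame, then $w_H\ge0$ in $Z\cap H$ by (ii), and $H$ is tame by (i). If $H$ is tame, then $|Z\cap H_j\cap\{w_{H_j}<0\}|\to0$ by (ii). Since $v$ is bounded, (i) and \eqref{kato} show that $H_j$ is tame for large $j$. So the tame members form a closed and open subset of $\mathcal H$.
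\end{proof}

\section{Estimate of the active set}\label{S4}

We keep the setting of Section \ref{S3}. The planes will give monotonicity of $v$, hence an approximate form of stability. The following lemma turns stability into smallness. It is a variant of known estimates for stable solutions (cf.\ \cite{Far,Wang}).

\begin{lemma}\label{stable}
There is $\eps_1>0$ with the following property. Suppose that
\[
\int g'(v)\phi^2\le\frac{1+\theta_1}{2}\int|\nabla\phi|^2\qquad\text{for all }\phi\in C^1_c(B_t(x_0)).
\]
Let $\bar v(s)$ be the mean of $v$ over $B_s(x_0)$, and let $M:=\sup_{t/2\le s\le t}\bar v(s)$. If $t^2M^{p-2}\le\eps_1$, then $v(x_0)\le2M$.
\end{lemma}

\begin{proof}
For a cut-off function $\chi$, the equation gives $\int|\nabla(v\chi)|^2\le\int vg(v)\chi^2+\int v^2|\nabla\chi|^2$. Taking $\phi=v\chi$ and using \eqref{g}, we get
\[
\int vg(v)\chi^2+\int|\nabla(v\chi)|^2\le C\int v^2|\nabla\chi|^2 .
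\]
Let $s\le t$ and $\chi=\chi_0^j$, where $j:=(N+2)/2$ and $\chi_0$ is a standard cut-off between $B_{s/2}(x_0)$ and $B_s(x_0)$. By the H\"older and Sobolev inequalities, $X:=\|v\chi_0^{j-1}\|_2$ satisfies
\[
X\le\|v\chi\|_{2^*}^{1-1/j}\|v\|_{L^1(B_s(x_0))}^{1/j}\le C(X/s)^{1-1/j}\big(s^N\bar v(s)\big)^{1/j}.
\]
So $X\le Cs^{N/2}\bar v(s)$, and the mean of $vg(v)$ over $B_{s/2}(x_0)$ is at most $Cs^{-2}\bar v(s)^2$.

By \eqref{g}, $g(v)\le C(vg(v))^{1-1/p}$. Since $-\Delta v\le g(v)$, the quantity $-\bar v'(s)$ is at most $s/2$ times the mean of $g(v)$ over $B_s(x_0)$. Hence
\[
-\bar v'(s)\le Cs^{2/p-1}\,\bar v(2s)^{2-2/p}\qquad\text{for }0<s\le t/2 .
\]
As long as $\bar v\le2M$ on $[s,t]$, this gives $\bar v(s)\le M+CM(t^2M^{p-2})^{1/p}$, which is at most $3M/2$ if $\eps_1$ is small. So $\bar v\le2M$ on $(0,t]$.
\end{proof}

\begin{proposition}\label{cone}
There is $C$ such that, for all $n$,
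\[
x_1+\frac{|x|}{8}+\frac{|x|^2}{4\Lambda_n}\le C\qquad\text{for every }x\in\Omega_n .
\]
\end{proposition}

\begin{proof}
Define
\[
\varphi(s):=\frac14\Big(s+1-\sqrt{s+1}+\frac{s^2}{\Lambda}\Big),\qquad\Phi(x):=x_1+\varphi(|x|).
\]
Then $\varphi(s)\ge s/8+s^2/(4\Lambda)$, $\varphi'>0$, $\varphi''(s)=\frac1{16}(s+1)^{-3/2}+\frac1{2\Lambda}$, $\Phi(0)=0$ and $\Phi(b)\le-|b|/2$. Let $x_*$ be a maximum point of $\Phi$ on $\Omega\cup\{0\}$, and put $r:=|x_*|$. It suffices to show that $r$ is bounded. Suppose that $r\to\infty$ along a subsequence, and put $R:=\max\{\Lambda,r\}$.

\smallskip\noindent\emph{Step 1: the geometry near $x_*$.}
Let $\xi:=\nabla\Phi(x_*)$, so that $|\xi|\le2R/\Lambda$. For every $x$,
\[
\xi\cdot(x_*-x)\ge\Phi(x_*)-\Phi(x)+\big[\varphi(|x|)-\varphi(r)-\varphi'(r)(|x|-r)\big].
\]
The bracket is nonnegative, and it is at least $c(\sqrt r+r^2/\Lambda)$ if $\big||x|-r\big|\ge r/2$. Taking $x=0$ we see that $\xi\ne0$. Let $e:=\xi/|\xi|$.

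Taking $x=b$, we get $e\cdot(x_*-b)\ge c_2R$ for some $c_2>0$. Indeed, if $r\ge2\Lambda$ this comes from the bracket. If $r<2\Lambda$ it comes from $\Phi(x_*)-\Phi(b)\ge|b|/2=\Lambda/2$.

Now set $t:=c_1(\sqrt r+r^2/R)$. For $c_1>0$ small we have $t\le\min\{r/4,\,c_2R/8\}$, and every $x\in\Omega\cup\{0\}$ satisfies
\begin{equation}\label{cap}
e\cdot(x_*-x)\ge0,\qquad\text{and}\qquad e\cdot(x_*-x)\ge4t\ \text{ if }\big||x|-r\big|\ge r/2 .
\end{equation}

\smallskip\noindent\emph{Step 2: $v$ is monotone near $x_*$.}
We apply Lemma \ref{cont} with
\[
\mathcal H:=\{H_{e,\,e\cdot x_*+s}:\ |s|\le t\},\qquad Z:=\{|x|<2r,\ |e\cdot(x-x_*)|<2t\}.
\]
By \eqref{cap}, $\Omega\cap H\subset Z$ for all $H\in\mathcal H$, and $\Omega\cap H=\emptyset$ for $s=t$. By Lemma \ref{inactive}, condition (i) holds and one member of $\mathcal H$ is tame.

To check (ii), let $H\in\mathcal H$ be tame. We use Proposition \ref{comp} with $L:=\log r$. The point $b$ is at distance at least $c_2R/2$ from $H$, and $c_2R/2\le|x-b^H|\le CR$ on $Z$. By \eqref{cap}, the ball $B_L(b^H)$ misses $\Omega$, so $S\le CR^{-1/4}$. Moreover $D:=\dist(0,H)\in[3t,2r]$. Lemma \ref{attr} provides $E$ and $\beta=c\,m(\rho)\rho^{2-N}$ with $\rho=\eta_0D\ge c\sqrt r$. In particular $(\beta+S)L^{N-2}\to0$. By \eqref{green} and \eqref{main},
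\[
w_H\ge d_H\Big(c\,m(\rho)\,\rho\,r^{-N}-o(1)\,m(R)R^{1-N}\Big)\quad\text{in }Z\cap H,
\]
uniformly in $H$. Since $\rho\ge cr^2/R$ and $r\le R$, \eqref{growth} gives
\[
m(\rho)\,\rho\,r^{-N}\ge c\,m(R)R^{1-N}(r/R)^{9/4-N}\ge c\,m(R)R^{1-N}.
\]
So $w_H\ge c\,m(R)R^{1-N}d_H$ in $Z\cap H$ for large $n$, and (ii) holds. By Lemma \ref{cont}, this inequality is true for all $H\in\mathcal H$. Differentiating it at $\partial H$, we obtain
\begin{equation}\label{mono}
\zeta:=-\partial_ev\ge c\,m(R)R^{1-N}\qquad\text{in }B:=B_t(x_*).
\end{equation}

\smallskip\noindent\emph{Step 3: $v(x_*)$ is small.}
In $B$ we have $\zeta\in W^{2,2}_{\rm loc}$ and
\[
-\Delta\zeta\ge\big(g'(v)-Q\big)\zeta,\qquad Q:=\Big(V+\frac{|\nabla V|\,v}{\zeta}\Big)\one_B .
\]
In $B$ we also have $V=V_L$ and $|\nabla V|\le CV/R$. The potential $\Gamma*(Vv\one_B)$ attains its maximum in $\overline B$. So Lemma \ref{error} and \eqref{mono} give $\|Q\|_K\to0$. Testing with $\phi^2/\zeta$ and using \eqref{kato}, we find
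\[
\int g'(v)\phi^2\le(1+o(1))\int|\nabla\phi|^2\qquad\text{for all }\phi\in C_c^1(B).
\]
By \eqref{W}, the number $M$ of Lemma \ref{stable} satisfies $M\le Cr^{1/8}t^{2-N}$. Since $t\ge c_1\sqrt r$, we have $M\to0$ and $t^2M^{p-2}\le t^2M^{4/(N-2)}\le Ct^{-1}\to0$. Hence $v(x_*)\le2M\le Cr^{-3/8}$. This contradicts $x_*\in\Omega$ for large $n$.
\end{proof}

\section{Estimate of the core}\label{S5}

We keep the same setting, and first study the limit of $v_n$ when $\ell_n\Lambda_n\to\infty$. Along a subsequence, either $|b_n|\to\infty$, or $b_n\to b_\infty$ and $\ell_n\to\infty$. In the first case, every mention of $b_\infty$ below is to be ignored.

In both cases $V_n\to0$ locally uniformly outside $b_\infty$. So $\Delta v_n$ is bounded in $L^1_{\rm loc}$ outside $b_\infty$, and $v_n$ is locally equi-integrable by \eqref{W}. Along a further subsequence, $v_n\to U$ in $L^1_{\rm loc}(\RN)$ and almost everywhere, $\mu_n\to\mu_\infty$ vaguely, and $g_n\to g_\infty$ locally uniformly. Outside $b_\infty$ we have $-\Delta U=\mu_\infty\ge g_\infty(U)$. A point is removable for nonnegative superharmonic functions, so $-\Delta U\ge g_\infty(U)$ in $\RN$. By \eqref{low}, $U\not\equiv0$, and hence $U>0$.

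Let $\Sigma$ be the set of points having no neighbourhood in which $(v_n)$ is uniformly bounded. It is closed, and $\mu_\infty=g_\infty(U)\,dx$ outside $\Sigma$.

\begin{lemma}\label{radial}
The function $U$ is radial about some point $\bar x$. It solves $-\Delta U=g_\infty(U)$ in $\RN\setminus\{\bar x\}$, and $U(x)\le C|x|^{2-N+1/8}$ for large $|x|$.
\end{lemma}

\begin{proof}
If $|b_n|\to\infty$, let $\mathcal D$ be the set of unit vectors with $|e-e_1|<1/16$, and let $\lambda_0(e):=-\infty$. Otherwise, let $\mathcal D$ be the whole sphere and $\lambda_0(e):=b_\infty\cdot e$. By Proposition \ref{cone}, the sets $\Omega_n\cap H_{e,\lambda}$ are bounded uniformly in $n$, and locally uniformly in $(e,\lambda)\in\mathcal D\times\R$. They are empty for large $\lambda$. The same is then true of $\Sigma\cap H_{e,\lambda}$.

We use Proposition \ref{comp} with $R:=\Lambda$ and $L:=\sqrt{\Lambda/\ell}$. If $\beta$ and $S$ stay bounded, the negative term in \eqref{main} is $o(1)d_H(x)$. Let $e\in\mathcal D$, $\lambda>\lambda_0(e)$ and $H=H_{e,\lambda}$. If $H\cap\Sigma=\emptyset$, then $S$ does stay bounded: either $B_L(b_n^H)\subset H\setminus\Omega_n$, or these balls shrink to $b_\infty^H\notin\Sigma$. Taking $E=\emptyset$, we get
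\begin{equation}\label{star}
H\cap\Sigma=\emptyset\ \text{ and $H$ is tame for all large $n$}\quad\Longrightarrow\quad U^H\ge U\ \text{ in }H .
\end{equation}
Call $H$ \emph{good} if $H\cap\Sigma=\emptyset$ and $U^H\ge U$ in $H$. By \eqref{star} and Lemma \ref{inactive}, $H_{e,\lambda}$ is good for large $\lambda$. Let $\lambda(e)$ be the infimum of the $\lambda>\lambda_0(e)$ such that $H_{e,\lambda'}$ is good for all $\lambda'\ge\lambda$.

This number is finite. Otherwise $\Sigma=\emptyset$, and the nonzero measure $\mu_\infty=g_\infty(U)\,dx$ has a density which is monotone in the direction $e$. Then $\mu_\infty(B_\rho)\ge c\rho$ for large $\rho$, against \eqref{growth}. So $H_*:=H_{e,\lambda(e)}$ is well defined, and it is good.

\smallskip\noindent\emph{Claim: if $\lambda(e)>\lambda_0(e)$, then $U^{H_*}=U$.}

Suppose not. By the convergence in $L^1_{\rm loc}$, there are a closed ball $B'\subset H_*$, numbers $\beta,c>0$ and a connected neighbourhood $\mathcal H$ of $H_*$ in the set of all half-spaces such that
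\[
|B'\cap\{w_H\ge\beta\}|\ge c\quad\text{and}\quad\dist(B',\RN\setminus H)\ge c\qquad\text{for all }H\in\mathcal H\text{ and large }n .
\]
Since $b_\infty^{H_*}\notin\Sigma$, there is a closed ball $B''\subset H_*$ centred at this point on which $(v_n)$ is bounded and $\|C_1v_n^{p-2}\one_{B''}\|_K\le\eps_0/4$. (If $|b_n|\to\infty$, take $B''=\emptyset$.) Shrinking $\mathcal H$, we may assume that for all $H\in\mathcal H$ the point $b_\infty^H$ lies in the concentric ball of half the radius, and that $\Omega_n\cap H\subset B_{\rho-1}$ for a fixed $\rho$. Put $Z:=B_\rho\setminus B''$. Then condition (i) of Lemma \ref{cont} holds. By \eqref{main} and \eqref{green}, every tame $H\in\mathcal H$ satisfies $w_H\ge(c-o(1))d_H$ in $Z\cap H$. So (ii) holds for large $n$.

Now take $H=H_{e,\lambda}\in\mathcal H$ with $\lambda>\lambda(e)$. In $H$, the function $U^H-U$ is nonnegative and not identically zero, and $-\Delta(U^H-U)\ge g_\infty(U^H)-g_\infty(U)\ge0$. So it is positive, and $|Z\cap H\cap\{w_H<0\}|\to0$. As $\overline H\cap\Sigma=\emptyset$, the sequence $(v_n)$ is bounded in $Z\cap H$. Hence $H$ is tame for large $n$. By Lemma \ref{cont}, for large $n$ all $H\in\mathcal H$ are tame and satisfy $w_H>0$ in $Z\cap H$.

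Let $x_0\in\partial H_*\cap B_\rho$. It follows that $\partial_{e'}v_n\le0$ in a fixed neighbourhood of $x_0$, for all $e'$ in a fixed neighbourhood of $e$. For $x$ near $x_0$, $v_n(x)$ is therefore at most the mean of $v_n$ over a truncated cone of fixed size with vertex $x$. By \eqref{W}, $x_0\notin\Sigma$. Thus $\Sigma\cap\overline{H_*}=\emptyset$. By compactness, $\Sigma\cap H_{e,\lambda}=\emptyset$ for $\lambda$ slightly smaller than $\lambda(e)$. By \eqref{star} these half-spaces are good. This contradicts the definition of $\lambda(e)$ and proves the claim.

\smallskip
It follows that, for every $e\in\mathcal D$, $U$ is symmetric about a hyperplane orthogonal to $e$. Indeed, either the claim applies to $e$ or to $-e$, or both half-spaces bounded by $\{x\cdot e=b_\infty\cdot e\}$ are good. In $H_{e,\lambda}$, outside a bounded set, we have $U\le\sigma(1+|x|)^{-1/4}$. By the symmetry, $U\to0$ at infinity. So all the hyperplanes of symmetry contain the barycentre $\bar x$ of a fixed set $\{U>s\}$, $s>0$, of positive measure. The reflections in an open set of directions generate $O(N)$. Hence $U$ is radial about $\bar x$.

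Choose $e\in\mathcal D$ with $\bar x\cdot e\ge\lambda_0(e)$. By the claim, $\lambda(e)\le\bar x\cdot e$. So $-\Delta U=g_\infty(U)$ in $H_{e,\bar x\cdot e}$, and by radial symmetry in $\RN\setminus\{\bar x\}$. Finally, $U$ is radially nonincreasing because it is superharmonic, and the decay follows from \eqref{W}.
\end{proof}

\begin{proposition}\label{ell}
For every $\eta\in(0,\eta_0]$, the radii $\ell_n$ are bounded.
\end{proposition}

\begin{proof}
Suppose that $\ell_n\to\infty$ along a subsequence. Then Lemma \ref{radial} applies. By \eqref{g} and $(\mathbf h_1)$, $\delta_n\to0$ and $g_\infty(s)=\kappa s^{p-1}$ for some $\kappa\ge0$.

Assume $\kappa>0$. Write $U=U(r)$ with $r=|x-\bar x|$, and let $a:=2/(p-2)$, so that $2a<N-2$. Since $U$ is positive and superharmonic,
\[
\kappa r^2U^{p-1}/N\le-rU'\le(N-2)U .
\]
So $z(t):=e^{at}U(e^t)$ and $z'$ are bounded on $\R$, and by Lemma \ref{radial} they tend to $0$ as $t\to+\infty$. The function $z$ solves
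\[
z''+(N-2-2a)z'=a(N-2-a)z-\kappa z^{p-1}.
\]
The energy $\frac12z'^2-\frac12a(N-2-a)z^2+\frac\kappa pz^p$ has derivative $-(N-2-2a)z'^2$ and tends to $0$ at $+\infty$. Hence its limit at $-\infty$ is positive. But the limit set of the bounded orbit $(z,z')$ at $-\infty$ consists of equilibria, where the energy is not positive. This is a contradiction.

So $\kappa=0$ and $U$ is a multiple of $|x-\bar x|^{2-N}$. The measure $\mu_\infty$ is then supported in $\{\bar x,b_\infty\}$. By \eqref{low}, it has no atom at a point near which $U$ is bounded. Since $\mu_n(B_1)=1$, it is a nonzero Dirac mass at $\bar x$, and $|\bar x|\le1$. We claim that, for large $n$,
\[
\mu_n(B_{2\rho+3}(\bar x))\le(1+\eta)\,\mu_n(B_\rho(\bar x))\qquad\text{for all }\rho\ge1/2 .
\]
For $\rho\le2$ this holds because $\mu_n(B_7(\bar x))/\mu_n(B_{1/2}(\bar x))\to1$. For $\rho\ge2$ it follows from \eqref{adm}, since $B_{2\rho+3}(\bar x)\subset B_{2(\rho-1)+6}$ and $B_{\rho-1}\subset B_\rho(\bar x)$. So $(y_n+\ell_n\bar x,\ell_n/2)$ is admissible for $u_n$, against the definition of a core.
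\end{proof}

\begin{proposition}\label{onebump}
Let $(y_n,\ell_n)$ be $\eta_0$-cores. Along a subsequence, $u_n(x)\le C(1+|x-y_n|)^{2-N}$ in $\RN$.
\end{proposition}

\begin{proof}
By Proposition \ref{ell}, $(\ell_n)$ is bounded. If $(y_n)$ is also bounded, the sets $\Omega_n$ are uniformly bounded by Proposition \ref{cone}. Lemmas \ref{3G} and \ref{inactive} give $v\le2\,\Gamma*(g(v)\one_\Omega)$, and the conclusion follows from \eqref{sup}.

Suppose now that $|y_n|\to\infty$, and put $M_n(\rho):=\mu_{u_n}(B_\rho(y_n))$. Since $-\Delta v_n\le Cv_n$, we have $\Sigma=\emptyset$. By Lemma \ref{radial}, $\mu_\infty\le CU^{p-1}dx$ has finite mass. As $M_n(\ell_n)\le C$, there is $M$ such that
\begin{equation}\label{locmass}
\limsup_{n\to\infty}M_n(\rho)<M\qquad\text{for every fixed }\rho .
\end{equation}

Let $\eta\le\eta_0$, and let $(y_n',\ell_n')$ be $\eta$-cores. Then $D:=|y_n-y_n'|\le2\max\{\ell_n,\ell_n'\}$. Otherwise, by \eqref{adm}, each of the balls $B_{D/2}(y_n)$ and $B_{D/2}(y_n')$ would carry at most $3\eta_0<1$ times the mass of the other. So $\ell_n'$ and $|y_n-y_n'|$ are bounded. By \eqref{adm}, there is $\rho_\eta\geq\sup_n\ell_n$ such that
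\[
\mu_{u_n}(T_\rho)\le C\eta M_n(\rho)\quad\text{for }\rho\ge\rho_\eta,\qquad T_\rho:=B_{4\rho}(y_n)\setminus B_{\rho/2}(y_n),
\]
with $C$ independent of $\eta$.

Let $\rho\ge\rho_\eta$ be such that $M_n(\rho)\le2M$, and put $k:=\one_{T_\rho}f(u_n)/u_n$. Then $k\le C$ and $\int k^q\le C\eta M$ with $q:=(p-1)/(p-2)<N/2$. By \eqref{kato}, we can fix $\eta$ so small that $\|k\|_K\le1/2$. The equation $h=1+\Gamma*(kh)$ then has a solution with $1\le h\le2$, and $\operatorname{div}(h^2\nabla(u_n/h))\ge0$ in $T_\rho$. The local estimate for subsolutions and \eqref{W} give
\begin{equation}\label{ann}
u_n(x)\le CM\rho^{2-N}\qquad\text{for }\rho\le|x-y_n|\le2\rho .
\end{equation}
Since $(N-2)(p-1)>N+2$, it follows that $M_n(2\rho)\le M_n(\rho)+C\rho^{-2}$.

Fix $\rho_1\ge\rho_\eta$ with $\sum_{j\ge0}C(2^j\rho_1)^{-2}\le M$. By \eqref{locmass} and induction, for large $n$ we have $M_n(2^j\rho_1)\le2M$ for all $j\ge0$. So \eqref{ann} holds for all these radii. Together with \eqref{sup}, this proves the proposition.
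\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S6}

Testing $(\mathcal P)$ with $u$ and using the Sobolev inequality, we see that every solution satisfies
\begin{equation}\label{nonzero}
\|u^{p-2}\|_{N/2}\ge c>0 .
\end{equation}
If $0\in\partial H$, the potential is invariant under the reflection. So $w:=u^H-u$ satisfies
\begin{equation}\label{test}
\int_H|\nabla w^\pm|^2\le\int_Hq\,(w^\pm)^2,\qquad q:=\int_0^1f'(u+sw)\,ds .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $(u_n)$ be solutions with parameters as in \eqref{seq}, and pass to the subsequence of Proposition \ref{onebump}. Suppose that $|y_n|\to\infty$, and let $H_n:=\{x\cdot y_n<0\}$. Then $\|u_n^{p-2}\|_{L^{N/2}(H_n)}\to0$. Where $w<0$ we have $q\le Cu_n^{p-2}$, so \eqref{test} gives $w^-=0$ in $H_n$ for large $n$. By Lemma \ref{basic}, $u_n$ is symmetric about $\partial H_n$. Then $\|u_n^{p-2}\|_{N/2}\to0$, against \eqref{nonzero}.

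So $(y_n)$ is bounded. Thus every sequence as in \eqref{seq} has a subsequence satisfying \eqref{decay} with a fixed constant. Arguing by contradiction, we obtain \eqref{decay} in both cases of the theorem.

For fixed $A$, a sequence of solutions is bounded in $H^1_\alpha$ by \eqref{decay}, so a subsequence converges almost everywhere. By dominated convergence, $f(u_n)$ converges in $L^{2N/(N+2)}$. Hence $u_n$ converges in $H^1_\alpha$, and the limit is nonzero by \eqref{nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $u_n$ be solutions with $A_n\to0$. By \eqref{decay} and \eqref{nonzero}, a subsequence converges almost everywhere, and weakly in $D^{1,2}$, to a positive solution of
\begin{equation}\label{limit}
-\Delta U=f(U)\ \text{ in }\RN,\qquad U\le C(1+|x|)^{2-N}.
\end{equation}
By the classical moving plane method (\cite{GNN}; see \cite{Ter} for the integral version), $U$ is radial about some point $x_0$. Its radial derivative is negative because $f>0$.

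\smallskip\noindent\emph{Symmetry.} Suppose that the $u_n$ are not radial. After rotations, there is a fixed half-space $H=H_{e,0}$ such that $w_n:=u_n^H-u_n\not\equiv0$. By Lemma \ref{basic}, $w_n$ changes sign in $H$.

Let $q_n$ and $q$ be the coefficients in \eqref{test} for $u_n$ and $U$. If $x_0\notin\partial H$, then $U^H\ne U$ everywhere in $H$. If $x_0\in\partial H$, then $U^H=U$, and $f'$ is continuous at $U(x)$ for almost every $x$. In both cases $q_n\to q$ almost everywhere, and hence in $L^{N/2}(H)$ by \eqref{decay}.

Let $\phi_\pm\in D^{1,2}_0(H)$ be weak limits of $w_n^\pm/\|\nabla w_n^\pm\|_{L^2(H)}$. By \eqref{test},
\[
\phi_\pm\ge0,\qquad\phi_+\phi_-=0,\qquad\int_H|\nabla\phi_\pm|^2\le1\le\int_Hq\,\phi_\pm^2 .
\]
The equation $-\Delta W=qW$ has a positive solution in $H$, namely $|U^H-U|$ in the first case and $-\partial_eU$ in the second. So the form $\int_H(|\nabla\phi|^2-q\phi^2)$ is nonnegative on $D^{1,2}_0(H)$, and $\phi_\pm$ are nonzero minimizers. They are therefore superharmonic, hence positive in $H$. This contradicts $\phi_+\phi_-=0$.

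\smallskip\noindent\emph{Uniqueness.} A radial solution exists by \cite{SWW} (see \cite{R1}). Assume $(\mathbf h_3)$. Erbe and Tang \cite[Theorem 2]{ET} (see also \cite[Section 2]{CM}) proved that, if $sf'(s)/f(s)$ decreases from a limit above $2^*-1$ to a limit below it, then \eqref{limit} has only one positive solution $U$ which is radial about $0$. So $U$ is the solution of Berestycki and Lions \cite[Theorem 4]{BL}, which minimizes $\int|\nabla u|^2$ for prescribed $\int F(u)$. Consequently the form $\mathcal Q(\phi):=\int(|\nabla\phi|^2-f'(U)\phi^2)$ is nonnegative on the hyperplane $Y:=\{\int f(U)\phi=0\}$.

Suppose that $u_n\ne\tilde u_n$ are solutions for the same $A_n\to0$. For large $n$ they are radial, so both converge to $U$. As above, a subsequence of $(u_n-\tilde u_n)/\|u_n-\tilde u_n\|_{A_n}$ converges weakly in $D^{1,2}$ to a radial $\phi\ne0$ with $-\Delta\phi=f'(U)\phi$. Testing with $x\cdot\nabla U$ and with $U$, we get
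\begin{equation}\label{orth}
\int f(U)\phi=\int Uf'(U)\phi=0 .
\end{equation}
So $\phi$ changes sign. If it had three or more nodal domains, a nontrivial combination $\psi$ of its restrictions to two of them would lie in $Y$ and satisfy $\mathcal Q(\psi)=0$. Then $-\Delta\psi-f'(U)\psi$ would be a multiple of $f(U)$. As $\psi$ vanishes on an open set, this multiple and then $\psi$ itself would be zero, which is absurd.

So $\phi$ changes sign exactly once, on a sphere where $U=s_0$, say. With $\lambda:=s_0f'(s_0)/f(s_0)$, hypothesis $(\mathbf h_3)$ shows that $(Uf'(U)-\lambda f(U))\phi$ has a constant strict sign off that sphere. This contradicts \eqref{orth}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S7}

Here $\alpha>\max\{2,N-2\}$. For $A\ge0$ let $\mathcal N_A:=\{u\ne0:\|u\|_A^2=\int uf(u)\}$, where for $A=0$ the underlying space is $D^{1,2}$. Put $P(s):=\frac12sf(s)-F(s)$. By $(\mathbf h_2)$, $P$ is nondecreasing and $P(s)\ge c\,sf(s)$. On $\mathcal N_A$ we have $I_A(u)=\int P(u)\ge c\|u\|_A^2\ge c'>0$.

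We recall two standard facts \cite{SW}. The ray through any $u$ with $u^+\ne0$ meets $\mathcal N_A$ exactly once, at the maximum of $I_A$ on that ray. Local minimizers of $I_A$ on $\mathcal N_A$ are critical points. With $c_0:=\inf_{\mathcal N_0}I_0$, the first fact gives
\begin{equation}\label{bubble}
z\ne0,\quad\int|\nabla z|^2\le\int zf(z)\qquad\Longrightarrow\qquad\int P(z)\ge c_0 .
\end{equation}
We call such a $z$ a \emph{bubble}.

We also use the profile decomposition of \cite{Sol} (see also \cite{Med}). Since $sf(s)=o(s^{2^*})$ at $0$ and at $\infty$, dilations play no role, and it takes the following form. If $(u_n)$ is bounded in $D^{1,2}$, then along a subsequence there are points $x_n^j$, $j\ge0$, with $x_n^0=0$ and $|x_n^i-x_n^j|\to\infty$ for $i\ne j$, such that $u_n(\cdot+x_n^j)\rightharpoonup z_j$ and
\begin{equation}\label{prof}
\sum_j\int|\nabla z_j|^2\le\liminf_n\int|\nabla u_n|^2,\qquad\sum_j\int z_jf(z_j)=\lim_n\int u_nf(u_n).
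\end{equation}
If $u_n\in\mathcal N_{A_n}$, at least one $z_j$ is therefore a bubble. Applied to a minimizing sequence, this shows that $c_0$ is attained at some $U$. As in Lemma \ref{basic}, $U$ satisfies \eqref{limit}. So we may take it radial, and it is comparable to $(1+|x|)^{2-N}$.

Fix $k\ge2$ and write $x=(x',x'')\in\R^2\times\R^{N-2}$. Let $\mathcal C:=\{|x''|>|x'|\}$. Let $\mathcal M_A$ be the set of $\mathbb Z_k\times O(N-2)$-invariant functions $u\in\mathcal N_A$ with $\int_{\mathcal C}P(u)\le c_0/2$, and put $d_A:=\inf_{\mathcal M_A}I_A$.

\begin{lemma}\label{upper}
$d_A<kc_0$ for every $A>0$.
\end{lemma}

\begin{proof}
Let $U_1,\dots,U_k$ be the translates of $U$ to the vertices of a regular $k$-gon of radius $R$ centred at $0$ in $\R^2\times\{0\}$. Put $U_*:=\max_jU_j$ and $W_j:=\min\{U_j,\max_{i<j}U_i\}$. Then
\[
I_0(tU_*)=kI_0(tU)-\sum_{j=2}^kI_0(tW_j).
\]
As $R\to\infty$ we have $\|W_j\|_{2^*}\to0$, while $W_j\ge cR^{2-N}$ in $B_R$. Hence $I_0(tW_j)\ge c\|W_j\|_{2^*}^2\ge cR^{2-N}$ for $t\in[1/2,2]$.

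Let $u_R:=\chi U_*$, where $\chi$ is a radial cut-off equal to $0$ in $B_1$ and to $1$ outside $B_2$. The cut-off changes $I_0$ by $O(R^{4-2N})$. Since $\alpha>\max\{2,N-2\}$, a direct computation gives $\int V_Au_R^2=o(R^{2-N})$. Thus $I_A(tu_R)<kc_0$ for $t\in[1/2,2]$ and large $R$. The number $t_R$ with $t_Ru_R\in\mathcal N_A$ tends to $1$, and $\int_{\mathcal C}P(t_Ru_R)\to0$. So $t_Ru_R\in\mathcal M_A$ for large $R$.
\end{proof}

\begin{lemma}\label{escape}
Let $u_n\in\mathcal M_{A_n}$ with $I_{A_n}(u_n)\le kc_0$. Suppose that $u_n(\cdot+x_n)$ converges weakly to a bubble, with $|x_n|\to\infty$. Then $I_{A_n}(u_n)\to kc_0$ and $\int_{\mathcal C}P(u_n)\to0$.
\end{lemma}

\begin{proof}
By \eqref{bubble}, $\lim_{\rho\to\infty}\liminf_n\int_{B_\rho(x_n)}P(u_n)\ge c_0$. If $x_n'$ were bounded along a subsequence, these balls would lie in $\mathcal C$, which is excluded. So $|x_n'|\to\infty$, and the symmetry produces $k$ disjoint copies of the balls. If $x_n''$ were unbounded there would be $2k$ copies, which the energy does not allow. Hence the $k$ copies lie outside $\mathcal C$, and in the limit they carry the whole energy $kc_0$.
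\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $A>0$ and apply \eqref{prof} to a minimizing sequence for $d_A$. By Lemmas \ref{upper} and \ref{escape}, no $z_j$ with $j\ge1$ is a bubble. Hence $z_0\ne0$, and by \eqref{prof} and Fatou's lemma $\|z_0\|_A^2\le\int z_0f(z_0)$. So $u_{k,A}:=tz_0\in\mathcal N_A$ for some $t\in(0,1]$. As $P$ is nondecreasing, $u_{k,A}\in\mathcal M_A$ and $I_A(u_{k,A})=d_A$.

Now let $A_n\to\infty$ and $u_n:=u_{k,A_n}$. The norms $\|u_n\|_{A_n}$ are bounded, so $u_n\rightharpoonup0$ in $D^{1,2}$. The bubble given by \eqref{prof} therefore has $j\ge1$. By Lemma \ref{escape},
\[
I_A(u_{k,A})\to kc_0\quad\text{and}\quad\int_{\mathcal C}P(u_{k,A})\to0\qquad\text{as }A\to\infty .
\]
For large $A$, $u_{k,A}$ is thus a local minimizer of $I_A$ among the invariant functions of $\mathcal N_A$. By the principle of symmetric criticality \cite{Pal} it is a critical point of $I_A$, and it is nonnegative because $f$ vanishes on $(-\infty,0]$. It is not radial, since for a radial function $\int_{\mathcal C}P(u)$ is a fixed positive fraction of $\int P(u)$.
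\end{proof}

\end{document}
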